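\documentclass{article}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent{\bf Proof: }}{\nopagebreak\hfill\rule{1ex}{0.8em}\medskip}
\newcommand{\buzz}[1]{\textbf{#1}}
\newcommand{\E}{\mathop{\rm E}\nolimits}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Isoperimetric Profile of Skip Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A skip graph on $n$ nodes is known to have constant vertex expansion with high probability. We show that in fact every set of $m\le n/2$ nodes has $\Omega(m\log(n/m))$ neighbors, which is optimal for every $m$, and we find the exact leading constant whenever $m=o(n)$. The results hold for every fixed alphabet. For the binary alphabet, the least expansion is attained asymptotically by nodes of low degree when $m$ is below about $n^{0.318}$, and by an initial interval of keys above that point. It follows that $f$ adversarial failures separate only $O(f/\log(n/f))$ nodes, and that a binary skip graph under independent node failures loses connectivity at failure probability $\sqrt2-1$.
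\end{abstract}

\section{Introduction}

Skip graphs, introduced by Aspnes and Shah~\cite{AS}, are randomized overlay networks that support searches on ordered keys. Their tolerance of failures is governed by vertex expansion. For a set $A$ of nodes, let $\delta A$ be the set of nodes outside $A$ that have a neighbor in $A$. An adversary who wants to cut off $A$ has to destroy all of $\delta A$, so the quantity of interest is the \buzz{isoperimetric profile}
\[
h(m)=\min_{|A|=m}|\delta A|.
\]

Aspnes and Shah proved that, with high probability, $h(m)=\Omega(m/\log n)$ for all $m\le n/2$. Aspnes and Wieder~\cite{AW} found a 4-regular expander inside the skip graph and so improved this to $h(m)=\Omega(m)$, the best bound we know of. That bound has the right order for sets of linear size. For smaller sets it leaves open a factor of up to $\log n$, the degree of a typical node, and no subgraph of bounded degree can close this gap.

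\subsection{Our approach}

We determine the profile. With high probability $h(m)=\Theta(m\log(n/m))$ for all $m\le n/2$ (Theorems~\ref{thm-order} and~\ref{thm-sharp}). For the binary alphabet and $m=n^\alpha=o(n)$, Theorem~\ref{thm-sharp} gives the asymptotic formula
\[
h(m)=(1+o(1))\,m\cdot\min\left\{\frac12\log_2\frac nm,\ \ 2H^{-1}\Bigl(\frac{1+\alpha}2\Bigr)\log_2 n\right\},
\]
where $H$ is the binary entropy function on $[0,\frac12]$. The first term comes from the $m$ smallest keys and the second from the $m$ nodes of least degree. They cross at $\alpha\approx0.318$.

The main work is to show that no other set does better. We regard a node as a point with two coordinates, its key and its membership vector. Edges at nearby levels then stay inside small boxes of a common shape. We show that a set covered by few boxes of each of two shapes must be dense in the large boxes that span both. Consequently, for a typical $x\in A$, the levels at which $x$ meets the rest of $A$ lie in one interval of length at most about $\log m$. At the remaining $\log(n/m)$ levels, almost all neighbors of $x$ belong to $x$ alone.

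Section~\ref{sec-graphs} collects basic facts about skip graphs and their degrees. Section~\ref{sec-expansion} proves the expansion bounds, and Section~\ref{sec-faults} applies them to random and adversarial failures. Related work and open questions are discussed in Sections~\ref{sec-related} and~\ref{sec-conclusion}.

\subsection{Model}

We use the model of~\cite{AS}. The nodes are $[n]=\{1,\dots,n\}$ in key order. Each node $x$ has a \buzz{membership vector} $\mu(x)$, an infinite word of independent uniform digits from a fixed alphabet of size $\sigma\ge2$. For each finite word $w$, the list $S_w$ consists of the nodes whose vectors begin with $w$, in increasing order, and is said to be at level $|w|$. Two nodes are adjacent if they are consecutive in some list. The degree $\deg x$ counts distinct neighbors.

Throughout, $\log$ has base $\sigma$, $p=1-1/\sigma$, and $k=\lceil\log n\rceil$. We take $n$ large, and constants may depend on $\sigma$. The $\sigma$-ary entropy
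\[
H(x)=x\log(\sigma-1)-x\log x-(1-x)\log(1-x)
\]
increases from $0$ to $1$ on $[0,p]$. Define
\[
\psi(z)=2H(z/2)-1\quad(0\le z\le 2p),\qquad \kappa=\psi^{-1},\qquad
\phi(m)=\min\Bigl\{p\log\frac nm,\ \kappa\Bigl(\frac{\log m}{\log n}\Bigr)\log n\Bigr\}.
\]
Strict concavity of $H$ gives $0<\kappa(0)<p$, so $\phi(m)\ge\kappa(0)\log(n/m)$. For $\sigma=2$ we have $\kappa(0)\approx0.2201$.

We use the inequalities of Hoeffding and McDiarmid~\cite{McD} and three other standard facts. First, let $Z$ be a sum of indicators, any set of which are all $1$ with probability at most the product of the corresponding numbers $p_i$. If $\sum p_i\le\nu$, then
\begin{equation}\label{tail}
\Pr[Z\ge y]\le(e\nu/y)^y\qquad(y>0).
\end{equation}
Second, by concavity,
\begin{equation}\label{concave}
m\log(n/m)\ge\log n\qquad(1\le m\le n/2).
\end{equation}
Third, let $V(N,j)=\sum_{i\le j}\binom Ni(\sigma-1)^i$. Then $\Pr[\mathrm{Bin}(N,p)\le j]=\sigma^{-N}V(N,j)$, and $V(2k,zk)=n^{2H(z/2)+o(1)}$ for fixed $z\in[0,2p]$.

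\section{Skip graphs}\label{sec-graphs}

Let $\lambda(x,y)$ be the length of the common prefix of $\mu(x)$ and $\mu(y)$. Then $x$ and $y$ are adjacent if and only if $\lambda(x,z)<\lambda(x,y)$ for all $z$ strictly between them. We call $\lambda(x,y)$ the \buzz{level} of the edge and $|x-y|$ its \buzz{length}. A node has at most one edge of each level on each side.

It is convenient to give a membership vector to every integer and to extend the lists $S_w$ accordingly. The skip graph is then the subgraph induced on $[n]$. A \buzz{link} at level $\ell$ is a pair of consecutive nodes in an extended list at level $\ell$. Its \buzz{coin} shows heads if the two vectors differ in digit $\ell+1$. Every node has a left coin and a right coin at each level, and the edges of level $\ell$ are exactly the links at level $\ell$ that show heads.

\begin{lemma}\label{lem-coins}
(a) Given the first $\ell$ digits of all vectors, the coins of the links at level $\ell$ are independent, each showing heads with probability $p$. In particular, the coins of a single node are independent, and so are the right coins of all nodes.

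(b) Fix a word $w$ and an integer $a$, and let $x_1<x_2<\cdots$ be the nodes of $S_w$ greater than $a$. The right coins of $x_1,x_2,\dots$ at all levels are independent, each showing heads with probability $p$.

The same statements hold with left and right exchanged.
\end{lemma}
\begin{proof}
Identify the alphabet with the integers modulo $\sigma$. The first $\ell$ digits determine all lower coins and all links at level $\ell$, and these links form disjoint paths. The differences of the next digit along the links of a path are independent and uniform. This proves (a).

For (b), let $i=|w|$. The right coins of $x_u$ below level $i$ are determined by $w$ and the vectors of the nodes in $(x_u,x_{u+1}]$. These stretches of vectors are independent and identically distributed. Each yields the law of the right coins of a fixed node $x$ conditioned on $x\in S_w$. The conditioning has no effect, because adding one fixed word to all vectors preserves both the distribution and the coins. Finally, the first $i$ digits of all vectors determine the $x_u$ and their coins below level $i$, and (a) applies to the levels from $i$ on.
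\end{proof}

\begin{lemma}\label{lem-codegree}
Two distinct nodes have at most four common neighbors.
\end{lemma}
\begin{proof}
Let $x<x'$. A common neighbor $y>x'$ has $\lambda(x,x')<\lambda(x,y)$, hence $\lambda(x',y)=\lambda(x,x')$. So there is at most one such $y$, and likewise at most one $y<x$. If $y_1<y_2$ are common neighbors between $x$ and $x'$, the same reasoning gives $\lambda(x,y_1)=\lambda(y_1,y_2)=\lambda(x',y_2)$. Three such neighbors $y_1<y_2<y_3$ would give $\lambda(x,y_1)=\lambda(x',y_3)=\lambda(x,y_2)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-top}
Fix $0<\theta\le1$. With probability $1-n^{-\omega(1)}$, every list at level $k$ has at most $\theta k$ nodes in $[n]$. In that case every node has at most $\theta k$ edges of level $k$ or more, and degree at most $3k$.
\end{lemma}
\begin{proof}
With $s=\lfloor\theta k\rfloor$, the failure probability is at most $n\binom ns\sigma^{-ks}\le n/s!$.
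\end{proof}

We next count the nodes of low degree. Let $Z(z)$ be the number of $x\in[n]$ with $\deg x\le z\log n$.

\begin{lemma}\label{lem-degree}
Fix $z\in[0,2p]$.

(a) $\E[Z(z)]\le n^{\psi(z)+o(1)}$.

(b) If $\psi(z)>0$ and $\theta,\theta'>0$ are fixed, then $Z(z+\theta)\ge n^{\psi(z)-\theta'}$ with probability at least $1-n^{-\psi(z)+o(1)}$.
\end{lemma}
\begin{proof}
(a) Let $r_0=\lceil2\log k\rceil$. For $x\in[n]$ put
\[
a=\max(0,\lfloor\log x\rfloor-r_0),\qquad a'=\max(0,\lfloor\log(n+1-x)\rfloor-r_0).
\]
A given link of $x$ at level $\ell$ is longer than $\sigma^{\ell+r_0}$ with probability at most $e^{-k^2}$. If no link of $x$ below level $k$ is that long, then its lowest $a$ left links and lowest $a'$ right links end in $[n]$. Hence
\[
\Pr[\deg x\le z\log n]\le\sigma^{-a-a'}V(2k,zk)+2ke^{-k^2}.
\]
Since $\sigma^{-a-a'}=O\bigl(k^4/(x(n+1-x))\bigr)$, the sum over $x$ is at most $O(k^5/n)\,V(2k,zk)+n^{-\omega(1)}$, as required.

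(b) Let $W$ count the $x\in[n]$ with at most $zk$ heads among their $2k$ coins below level $k$. Then $\E[W]=n\sigma^{-2k}V(2k,zk)=n^{\psi(z)+o(1)}$. Take $x\ne y$ and apply Lemma~\ref{lem-coins}(a) one level at a time. The probability that $x$ and $y$ show prescribed patterns of coins and share no link below level $k$ is at most the product of the probabilities of the two patterns. Each node shares such a link with at most $2k$ others, so $\E[W^2]\le\E[W]^2+(2k+1)\E[W]$. Now apply Chebyshev's inequality, and use Lemma~\ref{lem-top} for the edges of level $k$ or more.
\end{proof}

\section{Expansion}\label{sec-expansion}

\subsection{Boxes}

A \buzz{range} is an interval $I=[i,j]$ with integer ends, $0\le i\le k$ and $i\le j\le2k$. Its length is $|I|=j-i$. The \buzz{hull} of two ranges is the smallest range containing both.

An $I$-\buzz{label} consists of a word $w$ of length $i$ and a key interval $((a-1)\sigma^j,a\sigma^j]$, with $a$ an integer, that meets $[n]$. The corresponding $I$-\buzz{box} is the set of nodes of $[n]$ that lie in $S_w$ and in that interval. Two $I$-boxes are \buzz{adjacent} if they have the same word and consecutive intervals. The $I$-boxes partition $[n]$, there are at most $\sigma^k<\sigma n$ of them, and each has expected size at most $\sigma^{|I|}$. If $I\subseteq J$, then every $J$-box is a union of at most $\sigma^{|J|-|I|}$ $I$-boxes.

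The following lemma is the only place where we take a union bound over an exponential family in proving the main lower bound.

\begin{lemma}\label{lem-boxes}
For every $b>0$ there is a constant $B$ such that the following holds with probability at least $1-n^{-b}$, for all ranges $I,I'$ with hull $J$ and all integers $1\le r\le k$ and $1\le u\le n/\sigma$. If $Y\subseteq[n]$ meets at most $u$ $I$-boxes and at most $u$ $I'$-boxes, and has at most $\sigma^{|J|-|I|-|I'|-r}$ nodes in each $J$-box, then
\[
|Y|<Bu\Bigl(1+\frac{\log(n/u)}r\Bigr).
\]
\end{lemma}
\begin{proof}
Fix $I,I',r,u$, and let $y$ be the claimed bound, with $B\ge e$. Every $I$-label or $I'$-label determines a $J$-label. Consider pairs $(F,F')$, where $F$ is a set of at most $u$ $I$-labels, $F'$ is a set of at most $u$ $I'$-labels, and at most $\sigma^{|J|-|I|-|I'|-r}$ members of $F'$ determine any one $J$-label. This family of pairs is not random, and it has at most $(e\sigma n/u)^{2u}\le(n/u)^{7u}$ members. For $Y$ as in the statement, the labels of the boxes meeting $Y$ form such a pair.

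Fix $(F,F')$, and let $Z$ count the nodes that lie both in a box of $F$ and in a box of $F'$. Write $I=[i,j]$ and $I'=[i',j']$. An $I$-box and an $I'$-box are disjoint unless they determine the same $J$-label. If they do, their intersection has expected size at most
\[
\sigma^{\min(j,j')-\max(i,i')}=\sigma^{|I|+|I'|-|J|}.
\]
So $\E[Z]\le u\sigma^{-r}$. The vectors of different nodes are independent, and~\eqref{tail} gives $\Pr[Z\ge y]\le\sigma^{-ry}\le(u/n)^{Bu}$.

For $B>7$, the probability that some pair has $Z\ge y$ is therefore at most $(u/n)^{(B-7)u}\le n^{7-B}$, by~\eqref{concave}. There are $O(nk^5)$ choices of $I,I',r,u$, so any large $B$ will do.
\end{proof}

\subsection{The lower bound}\label{sec-lower}

Fix $0<\eps<1/4$ and $b>0$. Let $B$ be the constant of Lemma~\ref{lem-boxes} for $b+1$, and put
\[
\eta=\frac{\eps^2}{100\sigma},\qquad M=\Bigl\lceil\frac{16\sigma}\eta\Bigr\rceil,\qquad K=\Bigl\lceil\frac{36BM^2(1+2/\eta)}\eps\Bigr\rceil.
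\]
We consider sets of size $m$ for which $L=\log(n/m)$ exceeds a large constant $L_0$. This constant, like those implied by $O(\cdot)$ in this subsection, depends only on $\eps$, $b$ and $\sigma$. Set
\[
r=\lceil\eta L\rceil\le2\eta L,\qquad T=\lfloor(\log n)/r\rfloor-1,
\]
so that $\log n-2r<Tr\le\log n-r$.

For $0\le t<T$, \buzz{block} $t$ consists of the levels $tr\le\ell<(t+1)r$. A block is \buzz{outer} if $t<M$ or $t\ge T-M$, and \buzz{inner} otherwise. We will use only the edges in outer blocks, and there are at most $2M$ such blocks. To block $t$ we attach the range
\[
I_t=[\max(t-4,0)\,r,\ (t+6)r].
\]
For outer blocks $t\le t'$, let $J(t,t')$ be the hull of $I_t$ and $I_{t'}$, and let $\Lambda(t,t')$ be the set of levels in the blocks outside $t,\dots,t'$. The pair $(t,t')$ is \buzz{wide} if all blocks outside $t,\dots,t'$ are outer, $|J(t,t')|\ge23r$, and $|\Lambda(t,t')|\ge L-23r$.

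We first bound three kinds of atypical nodes. Their definitions depend on $m$ but not on the set being expanded.
\begin{itemize}
\item A node is \buzz{stretched} if one of its links, at a level $\ell$ in an outer block, is longer than $\sigma^{\ell+r}$.
\item A node is \buzz{weak} if $T>2M$ and, on one of its two sides, it has fewer than $L$ heads in the lowest $M$ blocks or fewer than $L$ heads in the highest $M$ blocks.
\item A node is \buzz{poor} for a wide pair $(t,t')$ if, on one of its two sides, it has fewer than $(p-\eps)|\Lambda(t,t')|$ heads at the levels in $\Lambda(t,t')$.
\end{itemize}

\begin{lemma}\label{lem-atypical}
For each $m$, both of the following hold with probability at least $1-n^{-b-2}$.

(a) At most $\eps m$ nodes of $[n]$ are stretched or weak.

(b) For every wide pair, with $J=J(t,t')$, each $J$-box contains at most $2\sigma^{|J|-22r}$ nodes that are poor for that pair.
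\end{lemma}
\begin{proof}
\emph{Stretched nodes.} Fix a level $\ell$ and a set $X\subseteq[n]$, and let $W=\sigma^{\ell+r}$. We bound the probability that every node of $X$ has a right link at level $\ell$ longer than $W$. Reveal the vectors in increasing key order, starting from node $1$. Suppose the event is still possible when we reach $z$. Then the $c_z$ nodes of $X\cap[z-W,z)$ have distinct prefixes of length $\ell$, and $z$ avoids all of these prefixes with probability $1-c_z\sigma^{-\ell}$. Since $\sum_zc_z=|X|W$, the event has probability at most $\exp(-\sigma^r|X|)$.

By~\eqref{tail}, the probability that $m/L^2$ or more nodes have such a link is at most
\[
\bigl(eL^2\sigma^Le^{-\sigma^r}\bigr)^{m/L^2}\le\sigma^{-mL^2}\le n^{-L}.
\]
Here we used $r\ge\eta L$, that $L$ is large, and~\eqref{concave}. Left links are symmetric. The outer blocks contain $O(L)$ levels, so $O(m/L)$ nodes are stretched, except with probability $O(Ln^{-L})$.

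\emph{Weak nodes.} If $T>2M$, then $\log n>2Mr\ge2L$, so $m\ge\sqrt n$. Since $Mr\ge16\sigma L$ and $p\ge1/2$, Hoeffding's inequality gives
\[
\Pr[\mathrm{Bin}(Mr,p)<L]\le e^{-Mr/8}\le\sigma^{-2L}.
\]
Each of the four ways of being weak occurs independently for different nodes, by Lemma~\ref{lem-coins}(a). By~\eqref{tail}, each occurs for fewer than $m/L$ nodes, except with probability $(eL\sigma^{-L})^{m/L}=n^{-\omega(1)}$. This proves (a).

\emph{Poor nodes.} Fix a wide pair and a $J$-label, and put $\tau=\sigma^{|J|-22r}$. At most $2M$ blocks lie outside $t,\dots,t'$, so $|J|\ge(T-2M)r$. Hence
\[
|J|-22r\ge\max\{r,\ \log n-(2M+24)r\}\ge\frac{\log n}{2M+25},
\]
and $2^{-\tau}=n^{-\omega(1)}$. By~\eqref{tail}, the box has fewer than $6\sigma^{|J|}$ nodes except with probability $2^{-\tau}$.

Consider the first $6\sigma^{|J|}$ nodes of the label's list, counted from the start of its key interval. By Lemma~\ref{lem-coins}(b) they are poor on the right independently. Since $|\Lambda(t,t')|\ge L/2$, each is so with probability at most $e^{-\eps^2L}\le\sigma^{-24r}$. Thus $\tau$ or more of them are poor on the right with probability at most $(6e\sigma^{-2r})^\tau\le2^{-\tau}$. The left side is symmetric, and there are $O(n)$ choices of pair and label.
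\end{proof}

From here on the argument is deterministic. Assume the conclusions of Lemma~\ref{lem-boxes} (for $b+1$), of Lemma~\ref{lem-top} with $\theta=1/(4M+50)$, and of Lemma~\ref{lem-atypical} for all $m$. Together they hold with probability at least $1-n^{-b}$.

Let $A$ be any set of $m$ nodes. For $x\in A$ define
\[
U_t(x)=\{x'\in[n]:\lambda(x,x')\ge(t-4)r\ \text{ and }\ |x-x'|\le\sigma^{(t+6)r}\}.
\]
This set contains the $I_t$-box of $x$, and is contained in the union of that box and the two adjacent ones. An outer block $t$ is \buzz{crowded} for $x$ if $|A\cap U_t(x)|\ge K$, and \buzz{open} for $x$ otherwise.

Let $P$ be the set of pairs $(x,y)$ such that $x\in A$ is not stretched, $y\in[n]$, and $xy$ is an edge whose level lies in a block open for $x$. If that block is $t$, then
\begin{equation}\label{short}
\lambda(x,y)\ge tr\qquad\text{and}\qquad|x-y|\le\sigma^{(t+2)r}.
\end{equation}
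The next lemma says that almost all of these pairs give different nodes of $\delta A$.

\begin{lemma}\label{lem-private}
$|\delta A|\ge|P|-O(m)$.
\end{lemma}
\begin{proof}
For outer blocks $t$ and $s$, let $Y_{t,s}$ be the set of $y$ for which $P$ contains a pair $(x,y)$ in block $t$ and a pair $(x',y)$ in block $s$ with $x'\ne x$. We claim that $|Y_{t,s}|=O(m)$.

If $|s-t|\le3$, then~\eqref{short} gives $x'\in U_t(x)$. So each $x$ has fewer than $K$ possible partners $x'$, and $|Y_{t,s}|\le4Km$ by Lemma~\ref{lem-codegree}.

Suppose $|s-t|\ge4$. Let $I=[tr,(t+2)r]$ and $I'=[sr,(s+2)r]$, with hull $J$. By~\eqref{short}, $Y_{t,s}$ meets at most $3m$ $I$-boxes and at most $3m$ $I'$-boxes. The range $G=J\cap I_t$ has length $6r$. A $G$-box is contained in $U_t(x)$ for each of its members $x\in A$, so it contains fewer than $K$ nodes of $A$ for which $t$ is open. A $J$-box therefore contains at most $K\sigma^{|J|-6r}$ such nodes. Each of them has at most $2r$ edges in block $t$, and by~\eqref{short} those edges that give pairs of $P$ end in the same $J$-box or an adjacent one. Hence each $J$-box contains at most
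\[
6Kr\,\sigma^{|J|-6r}\le\sigma^{|J|-5r}
\]
nodes of $Y_{t,s}$. Lemma~\ref{lem-boxes} with $u=3m$ gives $|Y_{t,s}|\le3B(1+1/\eta)m$, which proves the claim.

By~\eqref{short}, if $(x,y)$ and $(x',y)$ are pairs of $P$ in the same block $t$, then $x'\in U_t(x)$. So every $y$ occurs in at most $2MK$ pairs. Delete from $P$ all pairs whose second entry lies in $A$ or in some $Y_{t,s}$. This removes $O(m)$ pairs, and the second entries of those that remain are distinct nodes of $\delta A$.
\end{proof}

To bound $|P|$ from below, we need to limit the crowded blocks. If $x\in A$ has a crowded block, let $t\le t'$ be its lowest and highest crowded blocks, and call $(t,t')$ the \buzz{span} of $x$. Call $x$ \buzz{light} if, for $J=J(t,t')$, its $J$-box contains at most $\sigma^{|J|-21r}$ nodes of $A$.

\begin{lemma}\label{lem-light}
At most $\eps m$ nodes of $A$ are light.
\end{lemma}
\begin{proof}
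We may assume $m\ge K$, since otherwise no block is crowded. Let $X$ be the set of light nodes with span $(t,t')$, and let $J=J(t,t')$. If $t$ is crowded for $x$, then the $I_t$-box of $x$ or an adjacent one contains at least $K/3$ nodes of $A$. So $X$ meets at most $u=\lfloor9m/K\rfloor$ $I_t$-boxes, and likewise at most $u$ $I_{t'}$-boxes.

Every $J$-box contains at most $\sigma^{|J|-21r}$ nodes of $X$, and $|I_t|,|I_{t'}|\le10r$. Thus Lemma~\ref{lem-boxes} applies. Since $u\ge m/K$, we have $\log(n/u)\le2L$, and so $|X|\le9B(1+2/\eta)m/K$. Summing over at most $4M^2$ spans gives the result.
\end{proof}

Combining these lemmas gives a bound for every set in terms of its size and its degrees alone.

\begin{theorem}\label{thm-main}
For all $\eps,b>0$ there is an $L_0$ such that, with probability at least $1-n^{-b}$, every nonempty $A\subseteq[n]$ with $L=\log(n/|A|)\ge L_0$ satisfies
\[
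|\delta A|\ \ge\ \sum_{x\in A}\min\{\deg x,\ pL\}\ -\ \eps|A|L.
\]
\end{theorem}
\begin{proof}
We keep the notation above and prove the bound with $6\eps$ in place of $\eps$.

Discard the nodes of $A$ that are stretched, weak or light. Of the rest, discard those whose span is wide and that are poor for their span. For a given wide span, nodes that are not light occupy at most $m\sigma^{21r-|J|}$ $J$-boxes, so by Lemma~\ref{lem-atypical}(b) at most $2\sigma^{-r}m$ of them are poor. In all we discard at most $3\eps m$ nodes.

Let $x$ be a remaining node. We show that it is the first entry of at least $\min\{\deg x,pL\}-2\eps L$ pairs of $P$. Let $(t,t')$ be its span and $J=J(t,t')$. If $x$ has no crowded block, we regard all blocks as lying outside its span and put $|J|=0$. Every outer block outside the span is open.

Since $x$ is not stretched, its links in outer blocks have length at most $\sigma^{Tr-1+r}\le n/2$. So on the side of $x$ facing the middle of $[n]$, every head in an open block gives a pair of $P$. There are three cases.

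\begin{enumerate}
\item \emph{Some inner block lies outside the span.} Then $T>2M$. Both ends of a span are outer blocks, so the lowest $M$ blocks or the highest $M$ blocks are all open. As $x$ is not weak, it gives at least $L$ pairs.

\item \emph{All blocks outside the span are outer, and $|J|<23r$.} Then $T\le2M+23$, so $\log n<(2M+25)r$. By Lemma~\ref{lem-top}, $x$ has at most $r$ edges of level $k$ or more. It has at most $2(2r+1)$ edges with level in $[Tr,k)$, and at most $46r$ edges in the blocks of its span. All its other edges give pairs. So it gives at least $\deg x-53r\ge\deg x-\eps L$ pairs.

\item \emph{All blocks outside the span are outer, and $|J|\ge23r$.} As $x$ is not light, $|J|<\log m+21r$. Therefore $|\Lambda(t,t')|\ge Tr-|J|\ge L-23r$, and the span is wide. As $x$ is not poor, it gives at least $(p-\eps)(L-23r)\ge pL-2\eps L$ pairs.
\end{enumerate}

It follows that $|P|\ge\sum_{x\in A}\min\{\deg x,pL\}-5\eps mL$. The $O(m)$ loss in Lemma~\ref{lem-private} is at most $\eps mL$ when $L_0$ is large.
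\end{proof}

\subsection{The profile}

Theorem~\ref{thm-main} does not cover sets of linear size. For these, constant expansion is known~\cite{AW}. We include a short proof in our model, which follows~\cite{AS,AW} in comparing the bottom level with one high level.

\begin{lemma}\label{lem-linear}
For every $\theta>0$ there is a $\beta>0$ such that, with probability $1-e^{-\Omega(n)}$, every $A$ with $\theta n\le|A|\le n/2$ has $|\delta A|\ge\beta n$.
\end{lemma}
\begin{proof}
For fixed $A$, let $W$ be the number of lists at level $k$ that meet both $A$ and $[n]\setminus A$. Then $|\delta A|\ge W$, and $\E[W]\ge2an$ where $2a=(1-e^{-\theta/\sigma})^2$. Changing one vector changes $W$ by at most $1$, so McDiarmid's inequality gives $\Pr[W<an]\le e^{-2a^2n}$.

If $|\delta A|<\beta n$, then at most $2\beta n$ of the pairs $\{x,x+1\}$ have exactly one member in $A$. For small enough $\beta\le a$, the number of sets with this last property is at most $2(e/2\beta)^{2\beta n}\le2e^{a^2n}$. Take a union bound over them.
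\end{proof}

\begin{theorem}\label{thm-order}
For every $0<\gamma<1$ there is a $c>0$ such that, with probability $1-O(n^{-\gamma})$,
\[
h(m)\ge c\,m\log(n/m)\qquad\text{for all }1\le m\le n/2.
\]
\end{theorem}
\begin{proof}
Choose $z\in(0,p)$ with $\psi(z)<-\gamma$. By Lemma~\ref{lem-degree}(a), all degrees exceed $z\log n$ with probability $1-O(n^{-\gamma})$. Theorem~\ref{thm-main} with $\eps=z/2$ and $b=1$ then gives $h(m)\ge\frac z2m\log(n/m)$ whenever $\log(n/m)\ge L_0$. Lemma~\ref{lem-linear} covers the remaining $m$.
\end{proof}

No exponent $\gamma>1$ is possible here. With probability at least $1/(n-1)$, node $2$ maximizes $\lambda(1,y)$ over $1<y\le n$, and then node $1$ has a single neighbor.

\begin{theorem}\label{thm-sharp}
For every $\eps>0$ there are $C,\gamma>0$ such that, with probability $1-O(n^{-\gamma})$,
\[
(1-\eps)\,m\,\phi(m)\le h(m)\le(1+\eps)\,m\,\phi(m)\qquad\text{for all }1\le m\le n/C.
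\]
\end{theorem}
\begin{proof}
Assume $\eps<1$. Let $\theta=\eps\kappa(0)/10$, and let $\zeta>0$ be the minimum of $\psi(z+\theta)-\psi(z)$ over $0\le z\le2p-\theta$. Apply Lemma~\ref{lem-degree} and Markov's inequality to the finitely many multiples $z$ of $\theta$ in $[0,2p]$. With probability $1-n^{-\Omega(1)}$, all of them satisfy
\[
Z(z)\le n^{\psi(z)+\zeta/2},\qquad\text{and}\qquad Z(z+\theta)\ge n^{\psi(z)-\zeta/2}\ \text{ if }\psi(z)\ge\zeta.
\]
Write $m=n^\alpha$ and $L=\log(n/m)$.

\emph{Lower bound.} Take a multiple $z$ of $\theta$ in $[\kappa(\alpha)-2\theta,\kappa(\alpha)-\theta]$. Then $\psi(z)\le\alpha-\zeta$, so $Z(z)\le mn^{-\zeta/2}$. Thus in any set of $m$ nodes, all but a fraction $n^{-\zeta/2}$ have degree at least $(1-\eps/5)\kappa(\alpha)\log n$. Apply Theorem~\ref{thm-main} with error parameter $\eps\kappa(0)/2$. Since $\phi(m)\ge\kappa(0)L$, we obtain
\[
h(m)\ge\bigl((1-n^{-\zeta/2})(1-\eps/5)-\eps/2\bigr)\,m\phi(m)\ge(1-\eps)\,m\phi(m).
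\]

\emph{Upper bound when $\phi(m)=\kappa(\alpha)\log n$.} Here $\kappa(\alpha)\le p$. Take a multiple $z$ of $\theta$ in $[\kappa(\alpha)+\theta,\kappa(\alpha)+2\theta]$. Then $\psi(z)\ge\alpha+\zeta$, so at least $m$ nodes have degree at most $(\kappa(\alpha)+3\theta)\log n\le(1+\eps)\phi(m)$. Let $A$ consist of $m$ of them.

\emph{Upper bound when $\phi(m)=pL$.} Let $A=[m]$, and sort the edges leaving $A$ by level. Each list has at most one link leaving $A$ to the right, so the levels below $\log m$ contribute at most $2m$ edges.

The levels in $[\log m,k)$ involve at most $m(L+1)$ right coins of nodes of $A$. By Lemma~\ref{lem-coins}(a), at most $pm(L+1)+\theta mL$ of them show heads, except with probability $e^{-\theta^2mL}$.

An edge of level $k$ or more ends at a node that shares its first $k$ digits with a node of $A$. Given the vectors of $A$, the number of such nodes outside $A$ is binomial with mean at most $m$. For large $L$, by~\eqref{tail}, it is less than $\theta mL$ except with probability $e^{-\theta mL}$.

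Altogether $|\delta A|\le(p+2\theta)mL+3m\le(1+\eps)pmL$ when $C$ is large. By~\eqref{concave}, $mL\ge(m+\log n)/2$, so the failure probabilities sum over $m$ to $n^{-\Omega(1)}$.
\end{proof}

For $m>n/C$ we have trivially $h(m)\le n<Cm$. So Theorem~\ref{thm-order} is tight up to a constant factor for every $m\le n/2$.

\section{Fault tolerance}\label{sec-faults}

In this section failed nodes are deleted and no repairs are made.

\subsection{Random failures}

Aspnes and Shah studied independent failures by simulation. Our bounds locate the point at which connectivity is lost.

\begin{theorem}\label{thm-random}
Let each node fail independently with fixed probability $q\in(0,1)$, and let $q^*=1/(1+\sqrt\sigma)$. With probability $1-o(1)$, the surviving graph is connected if $q<q^*$, and has an isolated node if $q>q^*$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-top} we may assume that all degrees are at most $3k$. Elementary calculus gives
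\[
g:=\max_{0\le z\le2p}\bigl(\psi(z)+z\log q\bigr)=2\log\bigl(1+(\sigma-1)q\bigr)-1,
\]
which has the sign of $q-q^*$.

Suppose $g>0$, and let $z$ be the maximizer, so that $\psi(z)>0$. For any $\theta>0$, Lemma~\ref{lem-degree}(b) gives $n^{\psi(z)-\theta}$ nodes of degree at most $(z+\theta)\log n$. At least a fraction $(3k+1)^{-2}$ of them can be chosen with disjoint closed neighborhoods. These become isolated survivors independently, each with probability at least $(1-q)n^{(z+\theta)\log q}$. For small $\theta$ the expected number that do so tends to infinity.

Now suppose $g<0$. We first show that for some $\theta>0$, with probability $1-o(1)$, every surviving component has at least $\theta n$ nodes.

Lemma~\ref{lem-degree}(a), applied on a fine grid of values of $z$, gives $\E[\sum_xq^{\deg x}]\le n^{g+o(1)}$. (Degrees above $2p\log n$ contribute at most $n^{1+2p\log q}\le n^g$.) For constant $m_0$, a node $x$ in a component of size at most $m_0$ has fewer than $m_0$ surviving neighbors. This has probability at most $(3k+1)^{m_0}q^{\deg x-m_0}$. So with probability $1-o(1)$ there is no such component.

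For larger components, assume the conclusion of Theorem~\ref{thm-order}. The number of connected sets $A\ni x$ with $|A|=m$ and $|\delta A|=j$ is at most $2^{m+j}$, because under failure probability $1/2$ each is the component of $x$ with probability $2^{-m-j}$. Since $q<1/2$, the expected number of components with $m_0<m\le\theta n$ nodes is at most
\[
\frac n{1-2q}\sum_{m_0<m\le\theta n}\Bigl(2(2q)^{c\log(n/m)}\Bigr)^m\le\frac n{1-2q}\sum_{m_0<m\le\theta n}(m/n)^{c'm}.
\]
Here $c'=\frac c2\log\frac1{2q}$ and $\theta$ is small. For $m_0\ge3/c'$ each term of the last sum is $O(n^{-3})$, so the total is $o(1)$.

To show that there is only one component we use the sprinkling argument of~\cite{AKS,ABS}. Choose $q<q'<q^*$. Let nodes fail with probability $q'$, and then revive each failed node with probability $1-q/q'$. By what we have shown, we may assume that after each round all components have at least $\theta n$ nodes.

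By Theorem~\ref{thm-order} there is a $\beta>0$ such that no set of fewer than $\beta n$ nodes separates two sets of size at least $\theta n$. By Menger's theorem, any two first-round components are joined by $\beta n$ disjoint paths, at least half of which have at most $2/\beta$ nodes. With probability $1-e^{-\Omega(n)}$ one of these paths is entirely alive after the second round. So the at most $1/\theta$ first-round components all merge. Finally, given the final set of survivors, each of them survived the first round independently with constant probability. Hence with probability $1-o(1)$ every final component contains a first-round survivor.
\end{proof}

\subsection{Adversarial failures}

Let $D(f)$ be the greatest number of surviving nodes that can be left outside a largest component by deleting at most $f$ nodes, chosen with full knowledge of the graph.

\begin{corollary}\label{cor-adversary}
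There is a $c_1>0$ such that each of the following holds with probability $1-o(1)$.

(a) $D(f)=O(f/\log(n/f))$ for all $1\le f\le c_1n$.

(b) The vertex connectivity of the skip graph is $(\kappa(0)+o(1))\log n$.

(c) If $f=f(n)$ satisfies $f/\log n\to\infty$ and $f/n\to0$, then $D(f)=(1+o(1))f/\phi(f)$.
\end{corollary}
\begin{proof}
If every surviving component had fewer than $n/2$ nodes, some union of components would have between $n/4$ and $n/2$ nodes. Its boundary has size at most $f\le c_1n$, which contradicts Theorem~\ref{thm-order} for small $c_1$. So one component has at least $n/2$ nodes, and the other survivors form a set $A$ with $|A|\le n/2$ and $|\delta A|\le f$. Conversely, deleting $\delta A$ separates $A$. It follows that $D(f)\le\max\{m\le n/2:h(m)\le f\}$, and that $D(f)\ge m$ whenever $m<n/2$ and $h(m)\le f$.

If $h(m)\le f$, Theorem~\ref{thm-order} gives first $m=O(f)$ and then $m=O(f/\log(n/f))$. This is (a). For (b), use Theorem~\ref{thm-sharp} together with $\phi(1)=\kappa(0)\log n$ and $m\phi(m)\ge\kappa(0)\log n$, the latter by~\eqref{concave}. For (c), continuity of $\kappa$ gives $\phi(m)=(1+o(1))\phi(f)$ whenever $m=\Theta(f/\log(n/f))$, and such $m$ tend to infinity. The claim then follows from (a) and Theorem~\ref{thm-sharp}.
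\end{proof}

\section{Related Work}\label{sec-related}

The expansion bounds of Aspnes and Shah~\cite{AS} and of Aspnes and Wieder~\cite{AW} give $D(f)=O(f\log n)$ and $D(f)=O(f)$ respectively. Both proofs observe that few sets have a small boundary in the bottom list, and that each of those is likely to expand at a higher level. Lemma~\ref{lem-boxes} develops this idea for an arbitrary pair of ranges of levels. The further step needed here is Lemma~\ref{lem-private}, which allows the contributions of different levels to be added.

The expression $m\log(n/m)$ is familiar from Harper's edge-isoperimetric inequality for the hypercube~\cite{H64}. The \emph{vertex} boundary in a hypercube can be far smaller: a Hamming ball with about half of the nodes has only $O(n/\sqrt{\log n})$ neighbors~\cite{H66}. In a skip graph, the random membership vectors prevent this kind of overlap. Manku, Naor and Wieder~\cite{MNW} found a similar advantage of skip graphs over hypercubes for routing.

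SkipNet~\cite{HJSTW} is a closely related structure with circular lists. Closing our lists into cycles only adds edges, so our lower bounds on $h(m)$ still hold for that variant. The upper bound from the initial interval does use the ends of the lists. The rainbow skip graphs of Goodrich, Nelson and Sun~\cite{GNS} obtain tolerance of random failures by adding erasure codes and auxiliary expanders, whereas our results concern the unmodified structure.

\section{Conclusion}\label{sec-conclusion}

We have found the order of the isoperimetric profile of a skip graph for all sets of at most half of the nodes, and its leading constant for all sets of sublinear size. This gives asymptotically exact answers for vertex connectivity, for the damage done by $f$ adversarial failures when $\log n\ll f\ll n$, and for the connectivity threshold under random failures.

We have not determined the constant when $m$ is a fixed fraction of $n$. There the $O(m)$ loss in Lemma~\ref{lem-private} is as large as the answer, so a different method seems to be needed. It would also be interesting to know how small the survival probability can be before a giant component disappears.

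\end{document}
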